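\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\A{{\mathcal A}}\def\B{{\mathcal B}}\def\D{{\mathcal D}}
\def\E{{\mathcal E}}\def\F{{\mathcal F}}\def\HH{{\mathcal H}}
\def\SX{{\mathcal S}}\def\U{{\mathcal U}}\def\Y{{\mathcal Y}}\def\Z{{\mathcal Z}}
\def\RR{{\mathbb R}}\def\CC{{\mathbb C}}\def\ZZ{{\mathbb Z}}
\def\Vir{{\mathrm{Vir}}}\def\Hom{{\mathrm{Hom}}}\def\id{{\mathrm{id}}}
\def\Im{\mathop{\mathrm{Im}}}
\def\eps{\varepsilon}\def\ol{\overline}\def\wh{\widehat}
\newcommand{\eref}[1]{Eq.~(\ref{#1})}
\newcommand{\sref}[1]{Sect.~\ref{#1}}
\newcommand{\dref}[1]{Def.~\ref{#1}}
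\newcommand{\lref}[1]{Lemma~\ref{#1}}
\newcommand{\pref}[1]{Prop.~\ref{#1}}
\newcommand{\tref}[1]{Thm.~\ref{#1}}

\begin{document}
\title{Phase boundaries between arbitrary conformal nets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the phase boundary conditions between two chiral or
two-dimensional conformal quantum field theories with the same stress-energy
tensor. We do not assume rationality, finite index, discreteness or strong
additivity. The boundary conditions form a Choquet simplex of completely
positive maps. The irreducible ones are singled out by a quadratic equation,
and every boundary condition is a direct integral of them in exactly one way.
If the common subtheory is strongly additive, they are labelled by bimodules of
a single pair of local algebras. This fails in general. For two copies of a
chiral theory, the braided product approximates all boundary conditions if and
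only if the extension is discrete. We also list all boundary conditions between
compact bosons at generic radii.
\end{abstract}

\section{Introduction}

When two phases of a relativistic quantum system meet along a timelike line
through which energy and momentum pass without loss, they have the same
stress-energy tensor. The other fields may jump, but not at will, because
observables on opposite sides must commute at spacelike distance. In conformal
QFT this requirement is strong enough to make the possible jumps an object of
classification.

We use the terminology of Bischoff, Kawahigashi, Longo and Rehren \cite{BKLR}.
A ``phase boundary'' is specified by two local theories $\B^L$ and $\B^R$ and a
common subtheory $\A$ containing the stress-energy tensor. A ``boundary
condition'' is a way to place both theories on one Hilbert space so that they
share $\A$ and respect causality across the boundary. The main theorem of that
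work, \cite[Thm.~5.5]{BKLR}, labels the irreducible boundary conditions by
chiral bimodules. It assumes that the two chiral halves of $\A$ are isomorphic
and completely rational, and that both extensions are maximal. Its proof
decomposes the finite-dimensional centre of a ``universal construction'', the
braided product of two Q-systems.

Some of these assumptions have since been removed. Bischoff and Rehren
\cite{BR}, building on \cite{B17}, identified the boundary conditions for all
extensions of finite index with completely positive maps that fix $\A$. We take
this point of view from them. The next case is that of \emph{discrete}
extensions, whose vacuum representation is a direct sum of sectors of $\A$ of
finite dimension. For these, Del Vecchio and Giorgetti \cite{DG} constructed
the braided product, leaving open its universality and the classification of
boundary conditions. Bischoff, Del Vecchio and Giorgetti \cite{BDG21,BDG23}
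proved that the extreme completely positive maps of a discrete extension,
called ``quantum operations'', form a compact hypergroup. Beyond the discrete
case they left open the topological and algebraic structure of this set, and
they asked whether a map given on one local algebra always extends to the net.

All these structure theorems rest on charged fields that carry sectors of finite
dimension. But the basic question is what can happen when \emph{only} energy
and momentum are transmitted, so that $\A$ is the Virasoro net. Sectors of
infinite dimension then occur already for the free boson \cite{C03}. For free
bosons, topological defects have been studied by physical methods in
\cite{FGRS,CLR}, and the quantum operations of the chiral lattice models are
described conjecturally in \cite[App.~D]{GR}.

Our aim is a classification with no finiteness assumption of any kind. We
replace the algebra of charged fields by a scaling limit. The rest of the
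method adapts the classical decomposition theory of invariant states
\cite[Sect.~4.3]{BraR} to a net that is only ``half local''.

The paper proceeds as follows. \sref{s:heur} explains the idea, and
\sref{s:nets} fixes the setting. In \sref{s:maps} we show that boundary
conditions are the same thing as completely positive maps $\B^R\to\B^L$ that
preserve localization and fix $\A$. Conformal covariance and positivity of the
energy turn out to be automatic.

\sref{s:class} contains the main result, \tref{t:main}: these maps form a
Choquet simplex, the irreducible boundary conditions are the solutions of the
quadratic equation \eref{product}, and all others are direct integrals of them
with a unique measure. We solve this equation for compact bosons at generic
radii (\tref{t:boson}). The example shows that the quantum operations of a
conformal net need not form a compact space.

We then determine how much of the picture of \cite{BKLR} survives. The
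labelling by bimodules holds for every index if $\A$ is strongly additive
(\tref{t:bim}). It can fail otherwise (\pref{p:counter}), which answers the
extension question of \cite{BDG23} in the negative. For two copies of a chiral
theory, the braided product is universal, in the approximate sense appropriate
to infinite index, precisely for discrete extensions (\tref{t:univ}).

\section{Heuristic considerations}\label{s:heur}

At finite index, the centre of a boundary algebra is spanned by the neutral
products $\Psi^{L*}_\rho\Psi^R_\rho$ of charged fields \cite[Sect.~5.2]{BKLR}.
Their values in an irreducible representation are the ``angles'' between the
fields on the two sides.

There is a way to reach the centre without charged fields. Take any left
observable $b^L$ and any right observable $b^R$, and shrink the product
$b^Lb^R$ to a point by dilations. What survives has scaling dimension zero, so
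it does not depend on the position of the point. We may therefore regard it as
lying to the right of any given left field, and also to the left of any given
right field. By causality it commutes with both. In an irreducible boundary
condition it is thus a number, namely the vacuum expectation value of $b^Lb^R$.

One expects, then, that the mixed two-point functions determine a boundary
condition, and that irreducibility means factorization at short distances. The
following sections prove this.

\section{Conformal nets and phase boundaries}\label{s:nets}

\subsection{Conformal nets}

We treat the chiral case $n=1$ and the two-dimensional case $n=2$ together.
Spacetime is $\RR^n$, with coordinates $(x+t,x-t)$ if $n=2$. A \emph{region} is
a product of $n$ bounded open intervals. We write $O_1<O_2$ if each interval of
$O_1$ lies below the corresponding interval of $O_2$. For $n=2$ this says that
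$O_1$ is in the left spacelike complement of $O_2$. Put $W=(0,\infty)^n$ and
$W'=-W$.

Let $G$ be the product of $n$ copies of the universal cover of $PSL(2,\RR)$. It
acts on the product of the universal covers of the compactified light rays. The
set $G_O$ of all $g$ with $g\ol O\subset\RR^n$ is a connected open neighbourhood
of the identity. We write $\delta_\lambda\in G$ for the dilation by $\lambda>0$.

A \emph{conformal net} $O\mapsto\B(O)$ is a local, diffeomorphism covariant net
of von Neumann algebras on a separable Hilbert space, with a unique vacuum
vector $\Omega$. We also write $\B$ for the union of the local algebras, and
$\omega_0$ for the vacuum state. We use the following standard facts
\cite{BGL,GL,KL}.
\begin{itemize}\itemsep0mm
\item[(C1)] There is a unitary representation $U$ of $G$ fixing $\Omega$, and
$\alpha_g=\mathrm{Ad}\,U(g)$ maps $\B(O)$ onto $\B(gO)$ if $g\in G_O$ or
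$gO=W$. The generator of the translations along each coordinate axis has a
definite sign (positivity of the energy). The $\B(O)$ are type III factors with
cyclic and separating vector $\Omega$.
\item[(C2)] $\B(W)'=\B(W')$, and the modular group of $\B(W)$ is a subgroup of
$U(G)$, the dilations if $n=1$. The algebra $\B(W)$ is generated by the $\B(O)$
with $\ol O\subset W$, and $\B(O)=\bigcap_{\wh O\supset\ol O}\B(\wh O)$.
\item[(C3)] In \emph{every} unitary representation of $G$, a vector fixed by the
translations, or by the dilations, is fixed by $G$. As $\lambda\to0$ or
$\infty$, $U(\delta_\lambda)$ converges weakly to the projection $P_0$ onto the
$G$-fixed vectors.
\end{itemize}
We abbreviate $\alpha_\lambda=\alpha_{\delta_\lambda}$. Since $\Omega$ is
separating, (C3) implies
\begin{equation}\label{shrink}
\alpha_\lambda(b)\to\omega_0(b)\,1\quad\hbox{weakly as }\lambda\to0\qquad(b\in\B).
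\end{equation}

\subsection{Extensions}\label{s:ext}

Throughout, $\A$ is a chiral conformal net if $n=1$, and a tensor product
$\A_+\otimes\A_-$ of two such nets if $n=2$. The nets $\B^Y$ ($Y=L,R$) are
conformal nets containing $\A$ as a subnet, with the same stress-energy tensor
as $\A$. Their vacuum Hilbert spaces $\HH_Y$ both contain that of $\A$, and
their representations of $G$ are called $U_Y$. There are no further
assumptions.

If $\gamma$ is an $n$-tuple of compactly supported diffeomorphisms of $\RR$, let
$u(\gamma)\in\A$ be the unitary, unique up to a phase, that implements it. Every
$g\in G_O$ coincides on $O$ with some such $\gamma$, and then
\begin{equation}\label{inner}
\alpha_g(b)=u(\gamma)\,b\,u(\gamma)^*\qquad(b\in\B^Y(O),\ Y=L,R).
\end{equation}

For a region $O$, choose $g_O$ with $g_OO=W$ and put
$\delta^O_\lambda=g_O^{-1}\delta_\lambda g_O$. Choose regions $O_-<O<O_+$ that
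touch $O$ at its left and right corner, and put
$\A^\circ(O)=\A(O_-)\vee\A(O)\vee\A(O_+)$. The following argument is due to
K\"oster \cite{K}.

\begin{lemma}\label{l:koester}
For $\lambda$ near $1$ and $g=\delta_\lambda^O$, the unitary in \eref{inner} can
be chosen in $\A^\circ(O)$.
\end{lemma}

\begin{proof}
We can treat each coordinate separately, so let $O=(p,q)$. Cut off the vector
field that generates $\delta^O$ outside a small neighbourhood of $p$. Its flow
gives $\gamma_p$ that equals $\delta^O_\lambda$ near $p$, and
$\omega_0(u(\gamma_p))\neq0$ for $\lambda$ near $1$. For $\mu\le1$ the
diffeomorphism $\gamma_p^{-1}\delta^O_\mu\gamma_p(\delta^O_\mu)^{-1}$ is trivial
near $p$, so it is a product of diffeomorphisms supported in $O_-$ and in $O$.
Hence $u(\gamma_p)^*\alpha_{\delta^O_\mu}(u(\gamma_p))\in\A^\circ(O)$. As
$\mu\to0$, the second factor tends weakly to the nonzero scalar
$\omega_0(u(\gamma_p))$, as in \eref{shrink}. Thus $u(\gamma_p)\in\A^\circ(O)$.
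Construct $\gamma_q$ in the same way, with $\mu\to\infty$. Then
$(\gamma_p\gamma_q)^{-1}\delta^O_\lambda$ coincides on $O$ with a diffeomorphism
$\gamma_0$ supported in $O$, and $\gamma=\gamma_p\gamma_q\gamma_0$ will do.
\end{proof}

If $z\in\A(O)'\cap\B^Y(O)$, then $z$ commutes with $\A^\circ(O)$. So $z\Omega$
is fixed by $\delta^O_\lambda$, hence by $G$, and $z$ is a scalar. The
extensions are therefore irreducible, cf.\ \cite{C04}. By (C2) and Takesaki's
theorem there are compatible vacuum preserving conditional expectations
$E^Y:\B^Y(O)\to\A(O)$. By irreducibility they are the only normal ones.

\subsection{Phase boundaries}

\begin{definition}\label{d:bc}
A {\bf boundary condition} consists of locally normal representations $\pi^L$
and $\pi^R$ of $\B^L$ and $\B^R$ on a Hilbert space $\HH$, and a jointly cyclic
unit vector $\Omega\in\HH$, with the following properties.
\begin{itemize}\itemsep0mm
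\item[(a)] $\pi^L$ and $\pi^R$ coincide on $\A$.
\item[(b)] $\pi^L(\B^L(O_1))$ commutes with $\pi^R(\B^R(O_2))$ whenever
$O_1<O_2$.
\item[(c)] The algebras $\D(O)=\pi^L(\B^L(O))\vee\pi^R(\B^R(O))$ have compatible
normal conditional expectations $E$ onto $\A(O)$, and the state
$\omega=(\Omega,\cdot\,\Omega)$ equals $\omega_0\circ E$ on them.
\end{itemize}
It is {\bf irreducible} if $\A(O)'\cap\D(O)=\CC\cdot1$ for all $O$. We identify
unitarily equivalent boundary conditions.
\end{definition}

This is \cite[Def.~3.2]{BKLR} in the vacuum representation of $\D$. The only
change is that finite index is replaced by its consequence (c), which says that
the boundary theory has a vacuum state. For an irreducible boundary condition
$E$ is unique, so it is not an additional datum. We often omit the symbols
$\pi^Y$ and write $b^L$, $b^R$ for operators on $\HH$. By (b) and locality,
\begin{equation}\label{half}
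\D(O)\hbox{ commutes with }\B^L(O_1)\hbox{ and }\B^R(O_2)
\quad\hbox{if }O_1<O<O_2.
\end{equation}

\section{Boundary conditions and positive maps}\label{s:maps}

\subsection{Covariance and positivity of the energy}

By a \emph{realization} we mean data as in \dref{d:bc}, with (c) replaced by the
requirement that $\omega$ restricts to $\omega_0$ on $\B^L$ and on $\B^R$. Every
boundary condition is a realization, by the uniqueness of $E^Y$. A realization
comes with isometries $w_Y:\HH_Y\to\HH$, $b\Omega\mapsto\pi^Y(b)\Omega$, that
intertwine $\B^Y$. The contraction $V=w_L^*w_R$ encodes the mixed two-point
functions:
\begin{equation}\label{twopt}
\omega(b^Lb^R)=(b^{L*}\Omega,Vb^R\Omega).
\end{equation}

\begin{lemma}\label{l:rs}
In a realization, $\B^L(O_1)\B^R(O_2)\Omega$ is total in $\HH$ whenever
$O_1<O_2$. The vector $\Omega$ is cyclic and separating for every $\D(O)$.
\end{lemma}

\begin{proof}
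By (C1) and (b), the closed span of these vectors is that of
$\B^L(O_1)w_R\HH_R$, and also that of $\B^R(O_2)w_L\HH_L$. So it does not change
when one of the two regions is changed, and it is the same for all pairs. It is
therefore invariant under $\B^L$ and $\B^R$, and equals $\HH$. Taking $O_1,O_2$
inside $O$ gives cyclicity. Taking $O_1<O<O_2$ and using \eref{half} gives the
separating property.
\end{proof}

\begin{proposition}\label{p:cov}
A realization is a boundary condition if and only if $VU_R(g)=U_L(g)V$ for all
$g\in G$. In that case there is a unitary representation $U$ of $G$ on $\HH$
with $U(g)w_Y=w_YU_Y(g)$, which implements $\alpha_g$ on $\B^L(O)$ and $\B^R(O)$
for $g\in G_O$. Moreover,
\begin{equation}\label{loc}
w_L^*\,\D(O)\,w_L\subset\B^L(O).
\end{equation}
\end{proposition}

\begin{proof}
Assume (c). Let $g\in G_O$, $u=u(\gamma)$ as in \eref{inner}, and $d\in\D(O)$.
Then $\omega(udu^*)=\omega_0(uE(d)u^*)=\omega(d)$. For $d=b^Lb^R$ and by
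\eref{twopt}, this says $U_L(g)^*VU_R(g)=V$. The set $G_O$ generates $G$.

Conversely, let $V$ intertwine $G$. For $O_1<O_2$ and
$g\in G_{O_1}\cap G_{O_2}$ define
$$U(g)\,b^Lb^R\Omega=\alpha_g(b^L)\alpha_g(b^R)\Omega\qquad
(b^L\in\B^L(O_1),\ b^R\in\B^R(O_2)).$$
The scalar product of two such vectors is
$\omega(b_1^{L*}b_2^L\,b_1^{R*}b_2^R)$, so $U(g)$ is unitary by \eref{twopt} and
\lref{l:rs}. It does not change when $O_1$ and $O_2$ are enlarged. Any two pairs
admissible for $g$ can be enlarged outwards until they contain a common pair, so
$U(g)$ does not depend on the pair. It implements $\alpha_g$ on $\B^L(O_1)$ and
$\B^R(O_2)$, and any $O$ with $g\in G_O$ can serve as either member of a pair.
The map $g\mapsto U(g)$ is strongly continuous, and $U(hg)=U(h)U(g)$ for $h$
near the identity. As $G$ is simply connected, we obtain a representation of
$G$. It is given by the formula above on each of the connected sets $G_O$, and
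$U(g)w_Y=w_YU_Y(g)$.

Let $\wh O\supset\ol O$ and $g\wh O=W$. Then $g\in G_O$, and
$U_L(g)w_L^*\D(O)w_LU_L(g)^*=w_L^*\D(gO)w_L$ commutes with $\B^L(W')$ by
\eref{half}. By (C2) it lies in $\B^L(W)$, so $w_L^*\D(O)w_L\subset\B^L(\wh O)$.
Intersecting over $\wh O$ gives \eref{loc}. Finally, $E=E^L(w_L^*\cdot w_L)$
satisfies (c).
\end{proof}

We keep the notation $\alpha_g$ for $\mathrm{Ad}\,U(g)$ on $\HH$.

\begin{lemma}\label{l:pos}
In every boundary condition, $U$ has positive energy.
\end{lemma}

\begin{proof}
Let $\tau_x$ be the translations along one coordinate axis. Suppose that their
generator $P_Y$ on $\HH_Y$ is positive; the other sign is treated in the same
way. Take $b^L\in\B^L(O_1)$ and $b^R\in\B^R(O_2)$ with $O_1<O_2$. For real $s,t$
put $x=-e^{-s}$ and $y=e^t$. Since $x<0<y$, property (b) gives
$$F(s,t):=\alpha_{\tau_x}(b^L)\alpha_{\tau_y}(b^R)\Omega
=\alpha_{\tau_x}(b^L)\,w_R\,e^{iyP_R}b^R\Omega
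=\alpha_{\tau_y}(b^R)\,w_L\,e^{ixP_L}b^L\Omega .$$
Thus $F$ extends to a bounded continuous function on the two flat tubes
$\{s\in\RR,\ 0\le\Im t\le\pi\}$ and $\{0\le\Im s\le\pi,\ t\in\RR\}$, analytic in
the complex variable. By the flat tube theorem of Malgrange and Zerner
\cite{Ep}, such a function has a bounded continuous extension to the convex hull
$\{\Im s,\Im t\ge0,\ \Im(s+t)\le\pi\}$, analytic in the interior.

The function $f(z)=F(-\log(1-z),\log(1+z))$ is therefore bounded and analytic in
the upper half plane. It is continuous up to the interval $(-1,1)$, where
$f(z)=U(\tau_z)f(0)$. By uniqueness of analytic continuation,
$U(\tau_a)f(z)=f(z+a)$ for $\Im z>0$ and $|a|<1$, and then for all real $a$. So
$a\mapsto U(\tau_a)f(z)$ has a bounded analytic extension to the upper half
plane, and $f(z)$ lies in the positive spectral subspace. The same is true of
the limit $f(0)$. The vectors $f(0)$ are total by \lref{l:rs}.
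\end{proof}

\subsection{Construction of boundary conditions}

\begin{definition}
$\SX$ is the convex set of linear maps $\phi:\B^R\to\B^L$ that fix $\A$
pointwise and restrict, for every $O$, to a normal unital completely positive
map $\B^R(O)\to\B^L(O)$. The set of its extreme points is $K$.
\end{definition}

The set $\SX$ always contains $E^R$. Every $\phi\in\SX$ is an $\A$-bimodule map,
because $\A$ lies in its multiplicative domain. Uniqueness of the expectation
gives $E^L\circ\phi=E^R$. So $\phi$ preserves $\omega_0$, and
$$V_\phi\,b\Omega=\phi(b)\Omega$$
defines a contraction $\HH_R\to\HH_L$. By \eref{inner}, $\phi$ commutes with
$\alpha_g$ on $\B^R(O)$ for $g\in G_O$, so $V_\phi$ intertwines $G$.

We give $\SX$ the topology of pointwise weak convergence, which is that of weak
convergence of $V_\phi$. A positive map that preserves faithful normal states is
normal. Hence limits of elements of $\SX$ lie in $\SX$, and $\SX$ is compact and
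metrizable.

\begin{proposition}\label{p:bij}
The formula $\phi(b)=w_L^*\pi^R(b)w_L$ defines a bijection between the boundary
conditions and $\SX$. One has $V=V_\phi$.
\end{proposition}

\begin{proof}
Given a boundary condition, $\phi\in\SX$ by \eref{loc}, and clearly $V=V_\phi$.
By \lref{l:rs}, $(\pi^R,w_L)$ is the minimal Stinespring dilation of $\phi$, and
$\pi^L$ is determined by
\begin{equation}\label{lift}
\pi^L(c)\,\pi^R(b)w_L=\pi^R(b)w_L\,c\qquad
(c\in\B^L(O_1),\ b\in\B^R(O),\ O_1<O).
\end{equation}
So $\phi$ determines the boundary condition.

Conversely, let $\phi\in\SX$. Let $(\HH,\pi^R,w_L)$ be its minimal Stinespring
dilation as a map into the operators on $\HH_L$, and put $\Omega=w_L\Omega$.
Then $\pi^R$ is locally normal and $\Omega$ induces $\omega_0$ on $\B^R$. Let
$\HH(O)$ be the closed span of $\pi^R(\B^R(O))w_L\HH_L$. If $O_1<O$, then
$\B^L(O_1)$ commutes with $\phi(\B^R(O))$. Therefore \eref{lift} defines a
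normal representation of $\B^L(O_1)$ on $\HH(O)$ that commutes with
$\pi^R(\B^R(O))$ \cite[Thm.~1.3.1]{Arv}.

We claim that $\HH(O)=\HH$. Let $O\subset\wh O$ and $O_1<\wh O$, and let
$b\in\B^R(\wh O)$ and $c\in\B^L(O_1)$. By (C1), $\pi^R(b)\Omega$ is a limit of
vectors $\pi^R(b_j)\Omega$ with $b_j\in\B^R(O)$. Applying the bounded operator
$\pi^L(c)$ on $\HH(\wh O)$, we get
$\pi^R(b)w_Lc\Omega=\lim_j\pi^R(b_j)w_Lc\Omega\in\HH(O)$. The vectors $c\Omega$
are dense in $\HH_L$. So $\HH(\wh O)=\HH(O)$ for all $\wh O$, and the claim
follows.

Any two regions to the right of $O_1$ lie in a third one. Hence \eref{lift}
defines a locally normal representation $\pi^L$ of $\B^L$ on $\HH$, independent
of the choice of $O$, and (b) holds. For $a\in\A(O_1)$ we have
$\pi^R(a)w_L=w_La$, since $a$ is in the multiplicative domain. By locality,
$\pi^R(a)$ then satisfies \eref{lift}, which gives (a). Since
$\pi^L(c)w_L=w_Lc$, the vector $\Omega$ is cyclic and induces $\omega_0$ on
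$\B^L$. We have obtained a realization with $V=V_\phi$. It is a boundary
condition by \pref{p:cov}.
\end{proof}

\section{Classification of boundary conditions}\label{s:class}

\subsection{The centre}

Fix a boundary condition $\phi$. Let $\Z$ be the commutant of
$\pi^L(\B^L)\cup\pi^R(\B^R)$, and let $\HH^0=P_0\HH$ be the space of vacuum
vectors.

\begin{proposition}\label{p:centre}
For every region $O$,
$$\Z=\D(O)'\cap\D(O)=\A(O)'\cap\D(O).$$
For $d\in\D(O)$ the weak limit $Z(d)=\lim_{\lambda\to0}\alpha_\lambda(d)$
exists, lies in $\Z$, and satisfies $Z(d)\Omega=P_0d\Omega$. The closure of
$\Z\Omega$ is $\HH^0$.
\end{proposition}

\begin{proof}
Let $\Z_0$ be the set of operators $z$ that lie in some $\D(O)$ and satisfy
$z\Omega\in\HH^0$. For such $z$ and $g\in G_O$ we have
$\alpha_g(z)\Omega=z\Omega$, so $\alpha_g(z)=z$ by \lref{l:rs}. Since $G_O$ moves
$O$ onto every region, $z$ lies in every local algebra. Thus $\Z_0$ is the von
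Neumann algebra of $G$-fixed elements of any $\D(O)$. By \eref{half},
$\Z_0\subset\Z$. In particular $\Z_0$ is abelian.

For $\lambda\le1$, the operators $\alpha_\lambda(d)$ stay in one local algebra.
By (C3), each weak limit point $z$ satisfies $z\Omega=P_0d\Omega$. So it is
unique and lies in $\Z_0$. It follows that $\Z_0\Omega$ is dense in $\HH^0$.
Having a cyclic vector, the abelian algebra $\Z_0$ is maximal abelian on
$\HH^0$.

Now let $z\in\Z$. For a translation $\tau_x$ along a coordinate axis and a local
operator $d$,
$$(z^*\Omega,U(\tau_x)d\Omega)=\omega(z\alpha_{\tau_x}(d))
=\omega(\alpha_{\tau_x}(d)z)=(d^*\Omega,U(\tau_{-x})z\Omega).$$
By \lref{l:pos}, this function of $x$ has bounded analytic extensions to both
half planes, so it is constant. By (C3), $\Z\Omega\subset\HH^0$. Then $\Z$
leaves $\HH^0=\ol{\Z_0\Omega}$ invariant and commutes with $\Z_0$. So $z$
coincides on $\HH^0$ with an element of $\Z_0$, and hence everywhere, because
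$\Omega$ is cyclic. Thus $\Z=\Z_0\subset\D(O)'\cap\D(O)$.

Finally, if $z\in\A(O)'\cap\D(O)$, then $z$ commutes with $\A^\circ(O)$ by
\eref{half}. By \lref{l:koester}, $z\Omega$ is fixed by $\delta^O_\lambda$. By
(C3), $z\in\Z_0$.
\end{proof}

We order the cone $\RR_+\SX$ by writing $\psi\le\phi$ if
$\phi-\psi\in\RR_+\SX$.

\begin{lemma}\label{l:rn}
The map $z\mapsto\phi_z=w_L^*z\pi^R(\cdot)w_L$ is an affine order isomorphism
from $\{z\in\Z:0\le z\le1\}$ onto the order interval $[0,\phi]$ of $\RR_+\SX$.
\end{lemma}

\begin{proof}
By \cite[Thm.~1.4.2]{Arv}, the same formula is an affine order isomorphism from
the positive contractions in $\pi^R(\B^R)'$ onto the completely positive maps
dominated by $\phi$. Let $0\le z\in\Z$. Then $\phi_z$ maps $\B^R(O)$ into
$\B^L(O)$ by \pref{p:centre} and \eref{loc}. The operator $w_L^*zw_L$ commutes
with $\B^L$, so it is the scalar $\omega(z)$. Hence
$\phi_z\in\omega(z)\cdot\SX$.

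Conversely, let $\phi_z\in[0,\phi]$ with $z\in\pi^R(\B^R)'$. If $O_1<O$, then
$c\in\B^L(O_1)$ commutes with $\phi_z(b_1^*b_2)$ for all $b_1,b_2\in\B^R(O)$. By
\eref{lift}, this says that $[z,\pi^L(c)]$ has vanishing matrix elements between
$\pi^R(b_1)w_L\HH_L$ and $\pi^R(b_2)w_L\HH_L$. By \lref{l:rs}, $z\in\Z$.
\end{proof}

\subsection{The classification}

Recall that a compact convex metrizable set is a \emph{Choquet simplex} if the
cone over it is a lattice. Every point is then the barycentre of a unique
probability measure on the extreme points, which form a $G_\delta$ set
\cite{Ph}. We now have all the ingredients of our main result.

\begin{theorem}\label{t:main}
Let $\A\subset\B^L$ and $\A\subset\B^R$ be any two conformal extensions with the
same stress-energy tensor, as in \sref{s:ext}.
\begin{itemize}\itemsep0mm
\item[(i)] The boundary conditions are in bijection with the points of $\SX$,
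and $\SX$ is a metrizable Choquet simplex.
\item[(ii)] For $\phi\in\SX$ the following are equivalent: the boundary
condition is irreducible; the algebras $\D(O)$ are factors; $\HH^0=\CC\Omega$;
$\phi\in K$; and $V=V_\phi$ satisfies
\begin{equation}\label{product}
\mathop{\mathrm{w\hbox{-}lim}}_{\lambda\to0}\ \alpha_\lambda(b^L)\,V\,\alpha_\lambda(b^R)
=(\Omega,b^LVb^R\Omega)\cdot V\qquad(b^L\in\B^L,\ b^R\in\B^R).
\end{equation}
\item[(iii)] There is a unique probability measure $\mu_\phi$ on $K$ such that
the boundary condition $\phi$, with its vacuum vector, is the direct integral of
the irreducible ones with respect to $\mu_\phi$. In this decomposition,
$$\A(O)'\cap\D(O)=\D(O)'\cap\D(O)=L^\infty(K,\mu_\phi).$$
\end{itemize}
\end{theorem}

\begin{proof}
(i) The bijection is \pref{p:bij}. Since $\Z$ is abelian, every order interval
$[0,\phi]$ is a lattice by \lref{l:rn}. The infimum of $\psi_1$ and $\psi_2$ in
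$[0,\psi_1+\psi_2]$ is also their infimum in the cone. So the cone is a lattice.

(ii) By \pref{p:centre} and \lref{l:rn}, each of the first four conditions says
that $\Z=\CC\cdot1$. Since $w_Y$ intertwines $\B^Y$, the limit in \eref{product}
exists and equals $w_L^*Z(b^Lb^R)w_R$. Thus \eref{product} says that
$w_L^*zw_R=0$ for all operators $z=Z(b^Lb^R)-\omega(b^Lb^R)$. If
$\Z=\CC\cdot1$, these $z$ vanish. Conversely, $w_L^*zw_R=0$ implies
$$(z^*\Omega,c^Lc^R\Omega)=(c^{L*}\Omega,z\,c^R\Omega)=0$$
for all $c^Y\in\B^Y$. So $z=0$ by \lref{l:rs}. Then
$P_0b^Lb^R\Omega\in\CC\Omega$ for all $b^L$ and $b^R$, and $\HH^0=\CC\Omega$.

(iii) A decomposition as stated implies $\phi=\int_Kk\,d\mu(k)$. By (i) there is
exactly one such measure $\mu$. The scalar products of the vectors in
\lref{l:rs}, and the matrix elements of $\B^R$ and $\B^L(O_1)$ between them,
depend continuously on $k\in K$. Every local operator of $\B^L$ is conjugate to
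one in $\B^L(O_1)$ by a unitary of $\A$. So the direct integral with respect to
$\mu$ exists. Let $Q$ be the projection onto the cyclic subspace of its vacuum
vector. This subspace carries the boundary condition $\phi$.

By uniqueness of representing measures, $f\mapsto\int f(k)\,k\,d\mu(k)$ is an
affine bijection from $\{f\in L^\infty(K,\mu):0\le f\le1\}$ onto $[0,\phi]$.
Under \lref{l:rn}, the image of $f$ corresponds to $QfQ\in\Z$. Affine bijections
preserve extreme points, so $QfQ$ is a projection whenever $f$ is. Hence $Q$
commutes with $L^\infty(K,\mu)$. Its range contains a family of sections that is
total in every fibre, so $Q=1$ and $\Z=L^\infty(K,\mu)$.
\end{proof}

\begin{remark}
At finite index, $B_\rho=\Psi^{L*}_\rho\Psi^R_\rho$ is central, so
$Z(B_\rho)=B_\rho$. The angles of \cite{BKLR} are the matrix elements
$(\Psi^L_\rho\Omega,V\Psi^R_\rho\Omega)$, and \eref{product} takes the place of
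the idempotency equation for the convolution product that is solved there.
\end{remark}

\begin{remark}
Let $n=1$ and $\B^L=\B^R=\B$, and let $\A$ be the Virasoro subnet. Then $K$ is
the set of quantum operations of $\B$ defined in \cite{BDG23}. The theorem shows
that it is always a Polish space. It also shows that the composition of two
quantum operations is the average of a unique probability measure on $K$, so the
convolution product exists without discreteness.
\end{remark}

\subsection{Example 1: The compact boson}\label{E1}

Let $\U$ be the net of the $U(1)$ current $J$, and put $\U_n=\U^{\otimes n}$ and
$\A=\Vir_1^{\otimes n}$. Write $\F_p$ for the sector of $\U_n$ with charge
$p\in\RR^n$. Let $\Lambda\subset\RR^n$ be a lattice that is even for the form
$p^2$ if $n=1$, and for $p_1^2-p_2^2$ if $n=2$. It determines, up to
isomorphism, a conformal extension $\B_\Lambda\supset\U_n$ on
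$\bigoplus_{p\in\Lambda}\F_p$ \cite{BMT,AGT}. The dual group $\wh\Lambda$ acts on
it with fixed points $\U_n$.

We call $\Lambda$ \emph{generic} if no nonzero $p\in\Lambda$ has a coordinate in
$\ZZ/\sqrt2$. The lattice $\sqrt{2m}\,\ZZ$ is generic if $m$ is not a square. The
lattice $\{(k/r+lr,\,k/r-lr)/\sqrt2:k,l\in\ZZ\}$ of the boson at radius $r$ is
generic unless $r$ is rational or a quadratic irrational.

We need three known facts.
\begin{itemize}\itemsep0mm
\item[(F1)] Under $\A$, the space $\F_0$ is the sum of the irreducible
representations with lowest weights $(j_i^2)$, $j\in\{0,1,2,\dots\}^n$, each
occurring once. If no $p_i$ lies in $\ZZ/\sqrt2$, then $\F_p$ is irreducible,
with lowest weights $(p_i^2/2)$ \cite{KR}.
\item[(F2)] The group $SO(3)$ acts on the net $SU(2)_1$ with fixed points
$\Vir_1$. The subgroup $SO(2)$ has fixed points $\U$, and the weight $j^2$ is
paired with spin $j$ \cite{R94}.
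\item[(F3)] Let a compact metrizable group $\Gamma$ act faithfully on a factor
$M$, with $M^\Gamma\subset M$ an irreducible type III subfactor. Then every
normal unital completely positive map of $M$ that fixes $M^\Gamma$ is the average
of the action over a unique probability measure on $\Gamma$
\cite[Sects.~7 and 9]{BDG21}.
\end{itemize}
Restrict an element of $SO(3)^n$ to $\U_n$ and follow it by the average over
$SO(2)^n$. This gives a map $\psi_x$ of $\U_n$, where $x\in[-1,1]^n$ labels the
double coset. On the component $j$ of $\F_0$ it acts by the product of Legendre
polynomials $\prod_iP_{j_i}(x_i)$. These are familiar from the boundary states of
\cite{J}. Any completely positive map of $\U_n$ fixing $\A$ extends to
$SU(2)_1^{\otimes n}$ by composition with the average over $SO(2)^n$. So by (F3)
it is an average of the $\psi_x$, and the measure is unique because polynomials
are dense. Thus the $\psi_x$ are the extreme maps of $\U_n$. At a vertex
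$\eps\in\{\pm1\}^n$, $\psi_\eps$ is the automorphism $J_i\mapsto\eps_iJ_i$.

Now let $\B^Y=\B_{\Lambda^Y}$. Let $\phi_x\in\SX$ be the vacuum preserving
expectation $\B^R\to\U_n$ followed by $\psi_x$.

\begin{theorem}\label{t:boson}
If $\Lambda^L$ and $\Lambda^R$ are generic, the irreducible boundary conditions
over $\Vir_1^{\otimes n}$ are the following:
\begin{itemize}\itemsep0mm
\item[(i)] the maps $\phi_x$, where $x\in[-1,1]^n$ is not a vertex;
\item[(ii)] for each vertex $\eps$, a family of maps that restrict to
$\psi_\eps$, parametrized by the dual group of $\Lambda^L\cap\eps\Lambda^R$.
\end{itemize}
\end{theorem}

\begin{proof}
For $\phi\in\SX$, the operator $V$ intertwines the Virasoro representations. By
(F1), it maps $\F_0$ into $\F_0$. For $p\ne0$ it maps $\F_p$ into the sum of
those $\F_{\eps p}$ that occur in $\HH_L$. In particular, $\phi$ restricts to a
map of $\U_n$.

Let $\phi\in K$. Compressing \eref{product} to $\F_0$ shows that the restriction
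is extreme, so it is some $\psi_x$. Suppose that $V$ has a nonzero block
$\F_p\to\F_{\eps p}$ with $p\neq0$. By Schur's lemma, this block is a multiple of
the unitary $S$ with $Sb=\psi_\eps(b)S$ for $b\in\U_n$. For $b^L,b^R\in\U_n$, the
corresponding block of \eref{product} reads
$$\mathop{\mathrm{w\hbox{-}lim}}_{\lambda\to0}\
\alpha_\lambda\big(b^L\psi_\eps(b^R)\big)\,S=\omega_0\big(b^L\psi_x(b^R)\big)\,S .$$
By \eref{shrink}, the left side is $\omega_0(b^L\psi_\eps(b^R))S$. Hence
$x=\eps$. So if $x$ is not a vertex, $V$ vanishes off $\F_0$, and $\phi=\phi_x$.

For each $x$, the maps that restrict to $\psi_x$ form a nonempty closed face of
$\SX$. This face has an extreme point, which must be $\phi_x$ if $x$ is not a
vertex. It remains to find the extreme points of the face over a vertex $\eps$.
Twisting the embedding of $\U_n$ into $\B^R$ by $\psi_\eps$ replaces $\Lambda^R$
by $\eps\Lambda^R$ and does not affect $\A$. So we may assume that $\psi_\eps$ is
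the identity. Then $V$ intertwines $\U_n$. It preserves $\F_p$ for
$p\in\Lambda_0=\Lambda^L\cap\Lambda^R$ and annihilates the other $\F_p$. The face
therefore consists of the expectation onto the common subnet $\B_{\Lambda_0}$,
followed by an arbitrary map of that net fixing $\U_n$. By (F3), its extreme
points are given by $\wh\Lambda_0$.
\end{proof}

For two copies of the chiral model $\sqrt{2m}\,\ZZ$ with $m$ not a square, we
find
$$K=O(2)\ \sqcup\ (-1,1).$$
As $x\to1$, the map $\phi_x$ converges to the average over $SO(2)$, which is not
extreme. So the quantum operations of this completely rational net do not form a
compact space. In particular, the hypergroup theorem of \cite{BDG21,BDG23} does
not extend beyond the discrete case.

\subsection{Bimodules}

We now ask whether a single region $O$ suffices for the classification, as it
does at finite index. Put $N=\A(O)$ and $M^Y=\B^Y(O)$, with embeddings
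$\iota^Y:N\to M^Y$. As in \cite{BKLR}, we describe bimodules by normal unital
homomorphisms $\sigma:M^R\to M^L$ up to inner conjugacy. Let $\Sigma$ be the set
of classes of irreducible $\sigma$ for which
$$\Hom(\iota^L,\sigma\iota^R)=\{t\in M^L: ta=\sigma(a)t\hbox{ for all }a\in N\}$$
is nonzero. This space is a Hilbert space of multiples of isometries, since
$N'\cap M^L=\CC\cdot1$.

Let $\SX_O$ be the set of normal unital completely positive maps $M^R\to M^L$
that fix $N$. As before, they preserve $\omega_0$ and define contractions
$V_\phi$, and $\SX_O$ is compact. Restriction identifies $\SX$ with the set of
those $\phi\in\SX_O$ for which $V_\phi$ intertwines $G$. Indeed, such a $\phi$
extends to $\B^R(gO)$ as $\alpha_g\phi\alpha_g^{-1}$. These extensions are
compatible because they all satisfy $\phi(b)\Omega=V_\phi b\Omega$.

Recall that a chiral net is \emph{strongly additive} if the algebras of two
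adjacent intervals generate the algebra of the joint interval. This is the Haag
duality on the line that is assumed in \cite{BKLR}. For $n=2$ we require it of
$\A_+$ and $\A_-$.

\begin{lemma}\label{l:dil}
For $\phi\in\SX_O$, the operator $V_\phi$ intertwines the group
$\delta^O_\lambda$. If $\A$ is strongly additive, then $\SX_O=\SX$.
\end{lemma}

\begin{proof}
We have $V_\phi b\xi=\phi(b)\xi$ for $b\in M^R$ and $\xi\in\ol{N\Omega}$, which
is the vacuum space of $\A$. For $a\in\A(O_\pm)$ this gives
$V_\phi ab\Omega=\phi(b)a\Omega=aV_\phi b\Omega$. As $V_\phi$ also intertwines
$N$, it intertwines $\A^\circ(O)$. If $g\in G_O$ is implemented in \eref{inner}
by $u\in\A^\circ(O)$, then
$$V_\phi U_R(g)b\Omega=V_\phi ubu^*\Omega=u\phi(b)u^*\Omega=U_L(g)V_\phi b\Omega.$$
The first claim now follows from \lref{l:koester}. If $\A$ is strongly additive,
$\A^\circ(O)$ is the algebra of a region that we can make as large as we please.
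The computation then applies to all $g\in G_O$.
\end{proof}

The minimal Stinespring space of $\phi\in\SX_O$ carries a normal representation
of the type III factor $(M^L)'$, so we can identify it with $\HH_L$. This gives
$$\phi=t^*\sigma(\cdot)\,t$$
with a homomorphism $\sigma:M^R\to M^L$ and an isometry
$t\in\Hom(\iota^L,\sigma\iota^R)$, such that $\sigma(M^R)t\HH_L$ is total. We
call such a pair $(\sigma,t)$ \emph{minimal}. It is determined by $\phi$ up to a
unitary of $M^L$. Put $\E=\sigma(M^R)'\cap M^L$. As in \lref{l:rn}, the map
$z\mapsto t^*z\sigma(\cdot)t$ identifies the positive contractions of $\E$ with
the order interval $[0,\phi]$ of $\RR_+\SX_O$. So $\phi$ is extreme in $\SX_O$ if
and only if $\sigma$ is irreducible.

\begin{lemma}\label{l:ab}
For a minimal pair, $\E$ is abelian. If $\phi\in K$, then $\E=\CC\cdot1$.
\end{lemma}

\begin{proof}
Conjugating with $g_O$, we replace $O$ by $W$, so that $(M^L)'=\B^L(W')$. Let
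$\Y$ be the algebraic tensor product of $\bigcup_{\ol O_1\subset W'}\B^L(O_1)$
and $\bigcup_{\ol O_2\subset W}\B^R(O_2)$. It acts on $\HH_L$ by
$c\otimes b\mapsto c\,\sigma(b)$, with commutant $\E$ and cyclic vector
$\xi=t\Omega$. For $0\le z\in\E$, the functional
$$(\xi,z\,c\,\sigma(b)\xi)=(\Omega,c\;t^*z\sigma(b)t\,\Omega)$$
on $\Y$ is dilation invariant by \lref{l:dil}. Hence
$D(\lambda)y\xi=\alpha_\lambda(y)\xi$ defines a unitary group that commutes with
$\E$. Let $P$ project onto its fixed vectors.

For $y_1,y_2\in\Y$ and small $\lambda$, $y_1$ commutes with
$\alpha_\lambda(y_2)$ by locality. So
$Py_1D(\lambda)y_2P=Py_2D(\lambda)^*y_1P$. By the mean ergodic theorem, the
operators $PyP$ commute with each other. They have the cyclic vector $\xi$ in
$P\HH_L$, so they generate a maximal abelian algebra there. This algebra contains
$\E P$, and $z\mapsto zP$ is injective. Thus $\E$ is abelian. If $\phi\in K$,
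then \lref{l:rs} identifies $(\HH_L,\xi,D(\lambda))$ with
$(\HH,\Omega,U(\delta_\lambda))$. So $P$ has rank one by (C3) and \tref{t:main}.
\end{proof}

\begin{theorem}\label{t:bim}
For every $\sigma\in\Sigma$, the space $\Hom(\iota^L,\sigma\iota^R)$ is
one-dimensional. The formula $\phi=t^*\sigma(\cdot)t$ defines an injection
$K\to\Sigma$, which is onto if and only if $\SX_O=\SX$. In particular, if $\A$ is
strongly additive, the irreducible boundary conditions are classified by the
irreducible bimodules $\sigma$ with $\iota^L\prec\sigma\iota^R$.
\end{theorem}

\begin{proof}
Suppose that $t_1,t_2\in\Hom(\iota^L,\sigma\iota^R)$ are orthogonal isometries.
Consider $\sigma\oplus\sigma$ with the isometry $(t_1,t_2)/\sqrt2$. Its relative
commutant is $\mathrm{Mat}_2(\CC)$, which contains the projection onto the cyclic
subspace. This projection fixes $(t_1,t_2)$, so it is $1$ by linear independence.
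The pair is thus minimal, contrary to \lref{l:ab}.

For irreducible $\sigma$, every pair $(\sigma,t)$ is minimal. So
$\sigma\mapsto t^*\sigma(\cdot)t$ is a bijection from $\Sigma$ onto the extreme
points of $\SX_O$. These include $K$ by \lref{l:ab}. By the Krein--Milman theorem
they equal $K$ if and only if $\SX_O=\SX$. Now apply \lref{l:dil}.
\end{proof}

At finite index, Frobenius reciprocity turns $\Sigma$ into the set of irreducible
subsectors of $\iota^L\ol\iota^R$, and one recovers \cite{BR}. For full centres
in a modular category, \cite[Thm.~5.5]{BKLR} enumerates this finite set by chiral
bimodules.

\subsection{Example 2: A bimodule that is not a boundary condition}

Strong additivity cannot be dropped from the last statement of \tref{t:bim}. Our
example is in the spirit of Weiner's proof that local and global intertwiners of
Virasoro nets can differ \cite{W}.

\begin{proposition}\label{p:counter}
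Let $n=1$ and $c>1$. Let $\B^L=\B^R=\B=\Vir_c\otimes\Vir_c\otimes\U$, and let
$\A=\Vir_{2c+1}$ be its Virasoro subnet. Then $\SX_O\neq\SX$.
\end{proposition}

\begin{proof}
By conformal covariance we may replace $O$ by the half line $W$. We use the
construction of Buchholz and Schulz-Mirbach \cite[Sect.~4]{BS}, see also
\cite[Sect.~5.3]{CLTW}. For a suitable real $\kappa\ne0$, the field
$T_\kappa=\frac12{:}J^2{:}+\kappa J'$ generates a subnet of $\U$ on the real line
that is covariant under translations and dilations. On the cyclic subspace
$\HH_c\subset\F_0$ of the vacuum, this subnet is $\Vir_c$. Let $e_c$ project onto
$\HH_c$.

We can thus regard $\B(W)$ as a subalgebra of $\U^{\otimes3}(W)$ that is
invariant under the modular group. By Takesaki's theorem there is a vacuum
preserving expectation $F$ onto it, implemented by $e_c\otimes e_c\otimes1$. The
stress-energy tensor of $\B$ becomes
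$$\tfrac12\big({:}J_1^2{:}+{:}J_2^2{:}+{:}J_3^2{:}\big)+\kappa\,(J_1+J_2)'.$$
Let $\beta$ be the automorphism of $\U^{\otimes3}$ that fixes $J_1+J_2$ and
exchanges $J_3$ with $(J_1-J_2)/\sqrt2$. It fixes this field, whose smearings are
essentially self-adjoint on the finite energy vectors. So $\beta$ fixes $\A(W)$,
and $\phi=F\circ\beta|_{\B(W)}$ belongs to $\SX_W$. We have
$$V_\phi\,J_3(f)\Omega=\tfrac1{\sqrt2}\,
\big(e_cJ(f)\Omega\otimes\Omega-\Omega\otimes e_cJ(f)\Omega\big)\otimes\Omega .$$
This is nonzero for $f=h'$ with $h\neq0$ a real test function, because
$|(T_\kappa(h)\Omega,J(h')\Omega)|=|\kappa|\,\|J(h')\Omega\|^2$.

The vectors $J_3(f)\Omega$ span an irreducible representation of $G$ with lowest
weight $1$. Their images lie in the vacuum space of $\Vir_c\otimes\Vir_c$, where
the conformal Hamiltonian has no eigenvalue $1$. So $V_\phi$ does not intertwine
$G$.
\end{proof}

\subsection{The braided product}

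The canonical expectation of the braided product of \cite{BKLR,DG} factorizes as
$E(b^Lb^R)=E^L(b^L)E^R(b^R)$. We therefore define the {\bf braided product} of
two arbitrary extensions to be the boundary condition $E^R\in\SX$. By
\lref{l:rn}, the maps $\psi\in\SX$ with $\psi\le C\cdot E^R$ for some $C$ are the
boundary conditions given by its vacuum vectors $z^{1/2}\Omega$, $0\le z\in\Z$.
We call it {\bf universal} if these maps are dense in $\SX$.

At finite index they exhaust $\SX$. At infinite index density is the natural
substitute, since the centre need not have minimal projections \cite{DG}.

\begin{theorem}\label{t:univ}
Let $n=1$. If one of the two extensions is discrete, the braided product is
universal. If $\B^L=\B^R=\B$, it is universal if and only if $\A\subset\B$ is
discrete.
\end{theorem}

\begin{proof}
Let $\A\subset\B^R$ be discrete. By \cite[Thm.~4.34]{BDG21} and \cite{BDG23}, the
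quantum operations of $\B^R$ that fix $\A$ form a compact space, and $E^R$ is
their average over a measure of full support. Averaging over shrinking
neighbourhoods of the identity gives maps $\psi_j\to\id$ with
$\psi_j\le C_jE^R$. For $\phi\in\SX$ we get $\phi\circ\psi_j\to\phi$ and
$\phi\circ\psi_j\le C_j\,\phi\circ E^R=C_jE^R$. If instead $\A\subset\B^L$ is
discrete, compose on the other side and use $E^L\circ\phi=E^R$.

For the converse, put $N=\A(O)$ and $M=\B(O)$. Let $e$ be the Jones projection,
$M_1=\langle M,e\rangle$, and $\wh E:M_1\to M$ the dual operator valued weight,
so that $\wh E(xey)=xy$. There is a Pimsner--Popa basis $m_i\in M$ \cite{FI}.
That is, $\sum_im_iem_i^*=1$ and $E^R(m_i^*m_j)=\delta_{ij}q_i$ with projections
$q_i$.

Let $\psi\in\SX$ with $\psi\le C\cdot E^R$. By \lref{l:rn},
$\psi=w_L^*z\pi^R(\cdot)w_L$ in the braided product, with $0\le z\le C$. There
the operators $\pi^R(m_i)w_L$ are partial isometries with orthogonal ranges.
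Since $V_\psi m_ie=\psi(m_i)e$, we obtain
$$\wh E(V_\psi V_\psi^*)=\sum_i\psi(m_i)\psi(m_i)^*
=w_L^*z\Big(\sum_i\pi^R(m_i)w_Lw_L^*\pi^R(m_i)^*\Big)zw_L\le C^2 .$$
The operator $V_\psi$ commutes with $\A$ and with $U(G)$, hence with the modular
group of $(M,\Omega)$. As $\psi$ preserves adjoints, $V_\psi$ also commutes with
the modular conjugation $J_M$. Let $p$ be the spectral projection of
$V_\psi V_\psi^*$ for an interval $[\eta,1]$ with $\eta>0$. Then
$p\in N'\cap M_1$ commutes with the modular group, and
$\wh E(p)=\wh E(J_MpJ_M)\le C^2/\eta$. For a projection that commutes with the
modular group and has these two weights finite, the local index formula
\cite[Sect.~2]{ILP} shows that $Np\subset pM_1p$ has finite index. So $p$ defines
a subrepresentation of $\A$ of finite dimension.

If the braided product is universal, there are such maps $\psi_j$ with
$V_{\psi_j}\to1$ weakly. The ranges of the projections $p$ then span the vacuum
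space of $\B$. It is therefore a direct sum of irreducible representations of
$\A$ of finite dimension.
\end{proof}

In Example 1 the failure of universality is explicit. By the orthogonality of the
Legendre polynomials, the braided product is the average of the $\phi_x$ over the
Lebesgue measure of the cube. Every map it dominates annihilates all $\F_p$ with
$p\neq0$. So for $\Lambda^L=\Lambda^R$ it does not even approximate the trivial
boundary.

\section{Outlook}

\tref{t:main} reduces the classification to the solution of \eref{product} among
completely positive maps. An explicit list of solutions, as in \tref{t:boson},
still needs input from the model. The case $\A=\Vir_c$ with $c>1$ would be the
most interesting one to work out, and we do not know which simplices occur there.

We have also kept two features of the definition in \cite{BKLR}: the boundary
theory has a vacuum, and it is generated by the two phases. Defects with
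additional degrees of freedom at the boundary are not covered by our results. At
infinite index, their classification remains open.

\end{document}
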